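# A short proof of the Collins–Yao–Yuan theorem on tensor sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Yao and Yuan found the almost sure limits of the spectral moments of sample covariance matrices built from $k$-fold tensor products of $n$-dimensional vectors, when $k/n\to d$. Their proof classifies and counts the graphs in the first two orders of a $1/n$ expansion. We give a short, self-contained proof that needs no such enumeration. Multiplying the entries by random signs causes a negligible error, after which every surviving trace can be evaluated exactly. The variance bound follows from the same computation by a rank-one identity, and comes out with the optimal order $n^{-k}$.

## 1. The theorem

Let $\xi$ be a complex random variable with $\mathbb E\xi=0$, $\mathbb E|\xi|^2=1$ and all moments finite, and put $m_4=\mathbb E|\xi|^4$. Let $y=n^{-1/2}(\xi_1,\dots,\xi_n)^{\mathsf T}$, where the $\xi_i$ are independent copies of $\xi$. Given independent copies $y_a^{(l)}$ of $y$ and real numbers $\tau_1,\tau_2,\dots$, set

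$$
Y_a=y_a^{(1)}\otimes\cdots\otimes y_a^{(k)},\qquad M=\sum_{a=1}^m\tau_aY_aY_a^*,\qquad N=n^k .
$$

The positive integers $k$ and $m$ depend on $n$. We assume that, as $n\to\infty$,

$$
\frac kn\to d\in[0,\infty),\qquad \frac mN\to c\in(0,\infty),\qquad \frac1m\sum_{a=1}^m\tau_a^q\to m_q^{(\tau)}\in\mathbb R\quad(q\ge1).
\tag{1}
$$

A *word* is a sequence $\alpha=(\alpha_1,\dots,\alpha_p)$ of positive integers, called *letters*. Write $s(\alpha)$ for the number of distinct letters and $\deg_a\alpha$ for the number of occurrences of the letter $a$. A word is *canonical* if its letters first appear in the order $1,2,3,\dots$. Every word is a relabelling of exactly one canonical word.

A word $\alpha$ and a sequence of *indices* $i=(i_1,\dots,i_p)$ define a closed walk of $2p$ steps,

$$
\alpha_1\to i_1\to\alpha_2\to i_2\to\cdots\to\alpha_p\to i_p\to\alpha_1,
$$

in which letters and indices are vertices of different kinds. Let $G(\alpha,i)$ be the simple undirected graph traced by this walk. Call $\alpha$ a *tree word* if, for some $i$, this graph is a tree and the walk crosses each edge exactly twice, necessarily once in each direction. Let $\mathcal C^{(1)}_{s,p}$ be the set of canonical tree words of length $p$ with $s$ distinct letters. This is the definition of $\mathcal C^{(1)}_{s,p}$ in [4].

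**Theorem.** *Assume (1), and let $\theta=e^{d(m_4-1)}$. For every $p\ge1$,*

$$
\text{(i)}\qquad \frac1N\,\mathbb E\operatorname{Tr}M^p\ \longrightarrow\ \gamma_p:=\sum_{s=1}^pc^s\sum_{\alpha\in\mathcal C^{(1)}_{s,p}}\ \prod_{a=1}^s m^{(\tau)}_{\deg_a\alpha}\,\theta^{\binom{\deg_a\alpha}{2}},
$$

$$
\text{(ii)}\qquad \operatorname{Var}\Big(\frac1N\operatorname{Tr}M^p\Big)=O(n^{-k}).
$$

*If $k\ge2$ for all large $n$, which is automatic when $d>0$, then these variances are summable and $N^{-1}\operatorname{Tr}M^p\to\gamma_p$ almost surely.*

The case $d>0$ contains the main result of Collins, Yao and Yuan [4, Theorem 2.1], under the same hypotheses. The case $d=0$ is treated there separately.

## 2. Previous work and what is new

The case $k=1$ goes back to Marčenko and Pastur [6]. Ambainis, Harrow and Hastings [1] treated fixed $k$ for Gaussian and spherical vectors, and Lytova [5] found the limiting spectral law for $k=o(n)$.

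When $k$ is of order $n$, each expected trace is a $k$-th power, so the $1/n$ correction to a single tensor factor changes the limit. I know of two earlier derivations of the resulting formula.

- **Collins, Yao and Yuan [4]** sort the walks into five classes. They prove that the leading tree is unique, using characteristic sequences and a four-case induction. They then count two classes of subleading graphs by splitting and gluing vertices. A second graph expansion bounds the variance by $C_p^kn^{-k}$.
- **Yuan [11]** allows arbitrary growth of $k$ by counting the graphs of all orders. His formula assumes nonnegative weights and $\mathbb E[\xi|\xi|^{2j}]=0$ for all $j$. The proof builds on the uniqueness lemma of [4] and on the graph combinatorics of his paper [10] on the case $|\xi|=1$. The variance bound is again $C_p^kn^{-k}$.

There is also related work on weak convergence, which does not by itself give convergence of moments. Yaskov [9] gave another proof of weak convergence in a setting similar to that of [10]. Xie [7, 8] studies vectors of fluctuating length by resolvent methods. For a different tensor model he finds a limit law with the same moments, up to normalization, and traces them to the length of the tensor.

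**What is new** is the proof, together with the sharp bound (ii). Two observations replace the enumerations above.

1. Replacing $\xi$ by $\pm\xi$, with a random sign, changes each normalized single-factor trace by $O(n^{-2})$, which is invisible after taking the $k$-th power. For symmetric $\xi$, the matrix $\mathbb E(yy^*)^q$ is scalar, so tree words can be evaluated exactly.
2. A product of two traces that share a rank-one factor is a single trace. The variance therefore needs no expansion of its own.

The only graph theory left is the inequality $v\le e+1$ for connected graphs and the pruning of a tree. We do not need uniqueness of the leading tree, an enumeration of subleading graphs, or any facts about noncrossing partitions.

The other ideas are known. The tensor factorization (2) is the starting point of [1, 4], and Step 1 below is the classical vertex count [2, §3.1]. Merging repeated letters and averaging out an isolated one, as in Step 3, is used for spherical vectors in [1]; see also [3]. Everything is proved below, and no result from the references is used.

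## 3. Proof

Write $[n]=\{1,\dots,n\}$. Implied constants never depend on $n$. Put $y_a=y_a^{(1)}$, $P_a=y_ay_a^*$ and $X_a=Y_aY_a^*$. For a word $\alpha$ of length $p$, define

$$
T_\alpha=\operatorname{Tr}(X_{\alpha_1}\cdots X_{\alpha_p}),\qquad
w(\alpha)=n^{s(\alpha)-1}\,\mathbb E\operatorname{Tr}(P_{\alpha_1}\cdots P_{\alpha_p}).
$$

Relabelling the letters does not change $w(\alpha)$. The trace is multiplicative over tensor products, and the $k$ factors are independent and identically distributed. Hence

$$
\mathbb E\,T_\alpha=N^{1-s(\alpha)}\,w(\alpha)^k .
\tag{2}
$$

### 3.1. One word

**Lemma.** *Let $\rho_q=\mathbb E\|y\|^{2q}$. For each fixed word $\alpha$,*

$$
w(\alpha)=
\begin{cases}
\prod_a\rho_{\deg_a\alpha}+O(n^{-2})&\text{if }\alpha\text{ is a tree word},\\[2pt]
O(n^{-1})&\text{otherwise},
\end{cases}
$$

*where the product is over the distinct letters of $\alpha$.*

**Proof.** *Step 1: words that are not tree words.* Let $s=s(\alpha)$ and $\alpha_{p+1}=\alpha_1$, and let $\xi_{a,j}$ be the coordinates of $\sqrt n\,y_a$. Since $\operatorname{Tr}(P_{\alpha_1}\cdots P_{\alpha_p})=\prod_t y_{\alpha_t}^*y_{\alpha_{t+1}}$,

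$$
w(\alpha)=n^{s-1-p}\sum_{i\in[n]^p}\mathbb E\prod_{t=1}^p\overline{\xi_{\alpha_t,i_t}}\;\xi_{\alpha_{t+1},i_t}.
\tag{3}
$$

Each step of the walk contributes the variable attached to its edge, or its conjugate. Let $v$ and $e$ be the numbers of vertices and edges of $G(\alpha,i)$. Each expectation in (3) has modulus at most $\mathbb E|\xi|^{2p}$, and there are $O(n^{v-s})$ sequences $i$ with a given $v$. Thus

$$
\text{the terms with }v\text{ vertices contribute }O(n^{v-p-1})\text{ to }w(\alpha).
\tag{4}
$$

The variables are independent and centered, so in a nonzero term every edge is crossed at least twice. Since the graph is connected, $v\le e+1\le p+1$. If $v=p+1$, the graph is a tree and every edge is crossed exactly twice, so $\alpha$ is a tree word. For every other word, (4) gives $w(\alpha)=O(n^{-1})$.

*Step 2: we may assume that $\xi$ is symmetric.* Consider a nonzero term of (3) in which some edge is crossed an odd number of times. That edge is crossed at least three times, so $e\le p-1$. The graph is not a tree, because a closed walk crosses each edge of a tree an even number of times. Therefore $v\le e\le p-1$, and by (4) all such terms together contribute $O(n^{-2})$.

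Multiplying the $\xi_{a,j}$ by independent uniform signs removes exactly these terms. It changes neither the other terms nor the numbers $\rho_q$. So it suffices to prove that

$$
w(\alpha)=\prod_a\rho_{\deg_a\alpha}\qquad\text{for every tree word }\alpha
\tag{5}
$$

when $\xi$ and $-\xi$ have the same law.

*Step 3: exact evaluation.* We have $P_a^q=\|y_a\|^{2q-2}y_ay_a^*$. Changing the sign of one coordinate shows that the off-diagonal entries of $\mathbb EP_a^q$ vanish. Permuting the coordinates shows that the diagonal entries are equal. The trace is $\rho_q$, so

$$
\mathbb EP_a^q=\frac{\rho_q}{n}\,I .
\tag{6}
$$

We prove (5) by induction on $s$. For $s=1$, take the trace in (6).

For $s\ge2$, take a tree as in the definition of a tree word and root it at $\alpha_1$. Let $a$ be a letter farthest from the root, and let the index $j$ be its parent. All children of $a$ are leaves. The walk crosses the edge $\{j,a\}$ only twice, so all its visits to $a$ occur in a single excursion $j\to a\to\cdots\to a\to j$, which meets no other letter.

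Thus $\alpha=\beta\,a^q\,\beta'$, where $q=\deg_a\alpha$ and $a$ does not occur in $\beta\beta'$. Deleting the excursion shows that $\beta\beta'$ is a tree word with $s-1$ letters. By independence, we may replace $P_a^q$ by its mean (6) in the definition of $w(\alpha)$. This gives $w(\alpha)=\rho_q\,w(\beta\beta')$ and completes the induction. ∎

Now expand $\rho_q=n^{-q}\sum_{j\in[n]^q}\mathbb E|\xi_{j_1}\cdots\xi_{j_q}|^2$. A tuple with distinct entries contributes $1$. A tuple with exactly one equal pair contributes $m_4$, and such tuples form a fraction $\binom q2/n+O(n^{-2})$ of all tuples. The remaining fraction is $O(n^{-2})$. Hence

$$
\rho_q=1+\binom q2\frac{m_4-1}{n}+O(n^{-2}).
$$

Since $k\ge1$ and $k/n\to d$, the Lemma gives

$$
w(\alpha)^k\longrightarrow
\begin{cases}
\prod_a\theta^{\binom{\deg_a\alpha}{2}}&\text{if }\alpha\text{ is a tree word},\\[2pt]
0&\text{otherwise}.
\end{cases}
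\tag{7}
$$

There are finitely many canonical words of each length. So (2) and (7) imply that, uniformly over all words of a given length,

$$
\mathbb E\,T_\alpha=O\big(N^{1-s(\alpha)}\big).
\tag{8}
$$

### 3.2. The mean

Put $\tau_\alpha=\tau_{\alpha_1}\cdots\tau_{\alpha_p}$, so that $\operatorname{Tr}M^p=\sum_{\alpha\in[m]^p}\tau_\alpha T_\alpha$. For all fixed $p$ and $s$,

$$
\sum_{\alpha\in[m]^p,\ s(\alpha)=s}|\tau_\alpha|=O(m^s).
\tag{9}
$$

Indeed, the relabellings of one canonical word contribute at most a product of $s$ sums of the form $\sum_{a\le m}|\tau_a|^q$. Each such sum is $O(m)$, by (1) and the inequality $|\tau_a|^q\le1+\tau_a^{2q}$.

Group the words by their canonical form and use (2). With $s=s(\alpha)$,

$$
\frac1N\,\mathbb E\operatorname{Tr}M^p
=\sum_{\substack{\alpha\text{ canonical}\\ \text{of length }p}} w(\alpha)^k\,\Big(\frac mN\Big)^{s}
\Bigg[\frac1{m^s}\sum_{\substack{\varphi:[s]\to[m]\\ \text{injective}}}\ \prod_{a=1}^s\tau_{\varphi(a)}^{\deg_a\alpha}\Bigg].
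$$

Non-injective maps $\varphi$ give words with fewer than $s$ letters, so by (9) including them changes the bracket by $O(1/m)$. The sum over all maps factorizes, so the bracket tends to $\prod_a m^{(\tau)}_{\deg_a\alpha}$. Together with (7) and $m/N\to c$, this proves (i).

### 3.3. The variance

Since $\operatorname{Tr}M^p$ is real,

$$
\operatorname{Var}(\operatorname{Tr}M^p)=\sum_{\alpha,\beta\in[m]^p}\tau_\alpha\tau_\beta\,\big(\mathbb E[T_\alpha T_\beta]-\mathbb ET_\alpha\,\mathbb ET_\beta\big).
$$

Pairs with no common letter contribute zero, by independence. Suppose that $\alpha$ and $\beta$ share a letter $a$ and have $s$ distinct letters in total. By cyclicity of the trace, $T_\alpha=\operatorname{Tr}(X_aA)$ and $T_\beta=\operatorname{Tr}(X_aB)$, where $A$ and $B$ are the products of the remaining factors. Then

$$
T_\alpha T_\beta=(Y_a^*AY_a)(Y_a^*BY_a)=\operatorname{Tr}(X_aAX_aB).
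$$

The right side is $T_\eta$ for a single word $\eta$ of length $2p$ with $s$ letters. By (8), $\mathbb E[T_\alpha T_\beta]=O(N^{1-s})$. Since $s(\alpha)+s(\beta)\ge s+1$, (8) also gives $\mathbb ET_\alpha\,\mathbb ET_\beta=O(N^{1-s})$. Applying (9) to words of length $2p$, we obtain

$$
\operatorname{Var}(\operatorname{Tr}M^p)=\sum_{s=1}^{2p-1}O(m^sN^{1-s})=O(N),
$$

which is (ii).

If $k\ge2$ for all large $n$, then $\sum_n n^{-k}<\infty$. Chebyshev's inequality and the Borel–Cantelli lemma then give almost sure convergence. The Theorem is proved. ∎

## 4. Remarks

**The variance bound is sharp.** For $p=1$ we have $\operatorname{Var}(\operatorname{Tr}M)=(\rho_2^k-1)\sum_{a\le m}\tau_a^2$. Therefore

$$
n^k\operatorname{Var}(N^{-1}\operatorname{Tr}M)\to c\,m_2^{(\tau)}(\theta-1).
$$

The limit is positive whenever $d>0$, $m_4>1$ and $m_2^{(\tau)}>0$.

**The exact formula (5) can fail without symmetry.** Let $\mu=\mathbb E[\xi|\xi|^2]$. The off-diagonal entries of $\mathbb EP_a^3$ equal $2|\mu|^2n^{-3}$, so

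$$
w(1,1,1,2,2,2)=\rho_3^2+4|\mu|^4(n-1)n^{-4}.
$$

Step 2 is what allows the Theorem to cover such laws.

**The proof also gives Yuan's moment formulas for arbitrary $k$.** Drop the condition on $k/n$ in (1), and assume instead that $\mathbb E[\xi|\xi|^{2j}]=0$ for all $j\ge0$. When an off-diagonal entry of $\mathbb EP_a^q$ is expanded, every term contains one of these moments as a factor. So (6), and hence (5), hold without symmetrization. For words that are not tree words, Step 1 still gives $w(\alpha)^k\to0$. Section 3.2 now yields

$$
\frac1N\,\mathbb E\operatorname{Tr}M^p
=\sum_{s=1}^p\ \sum_{\alpha\in\mathcal C^{(1)}_{s,p}}\Big(c^s\prod_{a=1}^s m^{(\tau)}_{\deg_a\alpha}+o(1)\Big)\prod_{a=1}^s\rho_{\deg_a\alpha}^{\,k}+o(1).
$$

If all $m_q^{(\tau)}$ are positive, the errors combine into a factor $1+o(1)$, because $\rho_q\ge1$. This is [11, Theorem 1], whose polynomial $H_n(q)$ equals $n^q\rho_q$.

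If $|\xi|=1$, the extra assumption is automatic and $\rho_q=1$. Then (8) holds for every $k$, and Section 3.3 applies unchanged. This gives [10, Theorems 1.1 and 1.2].

## References

[1] A. Ambainis, A. W. Harrow and M. B. Hastings, *Random tensor theory: extending random matrix theory to mixtures of random product states*, Comm. Math. Phys. 310 (2012), 25–74.

[2] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[3] M. Boedihardjo, *Limit distributions of sample covariance matrices are compound free Poisson*, arXiv:1511.00049.

[4] B. Collins, J. Yao and W. Yuan, *On spectral distribution of sample covariance matrices from large dimensional and large $k$-fold tensor products*, Electron. J. Probab. 27 (2022), no. 102, 1–18; arXiv:2112.05995.

[5] A. Lytova, *Central limit theorem for linear eigenvalue statistics for a tensor product version of sample covariance matrices*, J. Theoret. Probab. 31 (2018), 1024–1057.

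[6] V. A. Marčenko and L. A. Pastur, *Distribution of eigenvalues for some sets of random matrices*, Math. USSR-Sb. 1 (1967), 457–483.

[7] X. Xie, *Critical tensor covariance at the Marchenko–Pastur threshold*, arXiv:2608.18293.

[8] X. Xie, *Radial Marchenko–Pastur laws: projection characterizations and rigidity*, arXiv:2609.08328.

[9] P. Yaskov, *A remark on the spectrum of sample covariance matrices from large random tensors*, ALEA Lat. Am. J. Probab. Math. Stat. 22 (2025), 1301.

[10] W. Yuan, *On spectrum of sample covariance matrices from large tensor vectors*, arXiv:2306.05834.

[11] W. Yuan, *Limiting moments of sample covariance matrices from large fold tensor vectors*, arXiv:2610.33687.
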